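# Necessary and Sufficient Conditions for PIE Representation and Convex Stability Analysis of GPDE Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shivakumar, Das, Weiland and Peet showed that a Generalized Partial Differential Equation (GPDE) is equivalent to a Partial Integral Equation (PIE) whenever a certain boundary matrix is invertible. This hypothesis excludes, among others, Neumann and periodic boundary conditions. In this paper, we replace it by a rank condition which is necessary and sufficient. In particular, every well-posed GPDE is equivalent to a PIE with no additional states and no constraint on the state. The state map is explicit. It can be chosen polynomial when the data are polynomial, or unitary for the standard Sobolev inner product. We then prove that every coercive polynomial partial integral operator is a weighted sum of squares, and use this to characterize the models whose stability the standard semidefinite program certifies. These include all stable members of broad parabolic, hyperbolic and delay classes. An example shows that the standard test can also fail at every degree.

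## I. Introduction

Since Green, boundary value problems have been studied by exchanging a differential operator and its boundary conditions (BCs) for one integral operator. The PIE framework [1], [2] makes this exchange for evolution equations. The state is written as $\mathbf x=\mathcal T\mathbf f$, where $\mathcal T$ is a Partial Integral (PI) operator and $\mathbf f$ ranges over an entire $L_2$ space. The dynamics become $\partial_t(\mathcal T\mathbf f)=\mathcal A\mathbf f$. Because $\mathbf f$ is unconstrained, Lyapunov conditions become inequalities between bounded operators, which can be tested by semidefinite programming (SDP).

### A. Two Gaps in the PIE Framework

The main result of [1] (Theorem 10, with its consequences in Theorems 12, 18 and 22) constructs $\mathcal T$ for coupled ODE-PDE systems of any order. It leaves two questions.

1. **Which models have a PIE?** The construction requires a matrix $B_T$ to be invertible, a property called PIE-compatibility. This fails even for $u_t=u_{ss}$ with $u_s(0)=u_s(1)=0$, because $u_{ss}$ does not determine $u$.
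2. **Which stable models can be certified?** The stability test [1, Thm. 23] is only sufficient. Its implementation also restricts the Lyapunov operator to be polynomial, and replaces positivity by a sum-of-squares condition.

### B. Existing Extensions and Converse Results

The closest work on the first question is by Jagt, Chernyshenko and Peet [3]. They treat second-order PDEs with singular $B_T$, and remark that their method extends to higher orders and ODE coupling. Their PIE has extra finite-dimensional states, and its state is confined to a proper subspace by integral constraints. Inverting the whole generator, as noted in [6], generally loses the polynomial kernels. The multivariate theory [4], the well-posedness test [5] and the stability hierarchy [6] retain an invertibility assumption on the BCs.

For the second question, parameterizations of positive operators by positive matrices were developed in [2], [7], [8]. Converse theorems are available for time-delay systems [9], [10]. We know of no earlier proof that the parameterization contains every coercive polynomial PI operator, or that the resulting test is exact for general parabolic systems.

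### C. Contribution of this Paper

1. *An exact condition for representation.* Theorem 6 determines when a GPDE has an unconstrained PIE state space, identifies that space, and constructs the state map. Every well-posed GPDE qualifies (Corollary 9).
2. *Equivalence without loss of constants.* The map in [1] is unitary for an inner product involving only the highest derivatives. Ours can be made unitary for the standard Sobolev inner product, so stability estimates transfer with identical constants (Corollary 10).
3. *Exact convex conditions.* Theorem 12 is a Positivstellensatz for PI operators. Theorem 14 characterizes feasibility of the standard SDP, and Proposition 18 shows that stability alone does not imply feasibility. Theorem 17 gives a modified SDP which is exact for analytic semigroups, given a bound on any unstable eigenvalues.

Several tools are borrowed. We use Householder triangularization of matrices whose columns are functions [11], Riccati completion of squares [12], the separation argument of [13], [14], and a commutator argument of Kleinecke–Shirokov type [15]. Lyapunov functionals which combine an energy with finitely many modes appear in, e.g., [16]. The multiplier in Theorem 17 is modeled on the generalized KYP lemma [17]. Supporting results are proved in the Appendix.

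## II. Notation, PI Operators and PIEs

Spaces are real, and are complexified when we discuss spectra. $W_r$ is the Sobolev space on $[a,b]$ with $\|u\|^2=\sum_{j\le r}\|\partial_s^ju\|_{L_2}^2$. We write $Z^{k,n}=\mathbb R^k\times L_2^n[a,b]$, and call an element of $Z^{k,n}$ polynomial if its function component is. The operator $\phi\otimes\psi$ maps $\mathbf f$ to $\langle\psi,\mathbf f\rangle\phi$. An operator is *coercive* if it is self-adjoint and $\ge\epsilon I$ for some $\epsilon>0$. The pseudoinverse of a matrix $G$ is $G^+$. For standard semigroup theory we refer to [18].

### A. PI Operators and their Index

**Definition 1 (PI operator).** An operator $\mathcal P:Z^{k,m}\to Z^{l,n}$ is *PI* if

$$
\mathcal P\begin{bmatrix}c\\ f\end{bmatrix}=\begin{bmatrix}Pc+\int_a^bQ_1(\theta)f(\theta)d\theta\\ Q_2(s)c+R_0(s)f(s)+\int_a^sR_1(s,\theta)f(\theta)d\theta+\int_s^bR_2(s,\theta)f(\theta)d\theta\end{bmatrix},
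$$

where $Q_1,Q_2,R_0\in L_\infty$ and $R_1,R_2$ have the form $F_1(s)F_2(\theta)$ with $F_1,F_2\in L_\infty$. We call $R_0$ the *multiplier*. The operator is *polynomial* if all its parameters are.

Both classes are closed under sums, products and adjoints, and the multiplier of a product is the product of the multipliers [1]. A PI operator with zero multiplier is compact. A polynomial PI operator preserves polynomials and is continuous in every $C^N$ norm. If it is $\ge\epsilon I$, then $R_0(s)\succeq\epsilon I$ on $[a,b]$, as one sees by testing on normalized indicators of shrinking intervals.

**Lemma 2.** *If a PI operator $Z^{k,m}\to Z^{l,n}$ is Fredholm, then $m=n$ and its index is $k-l$. A PI operator with continuous multiplier is Fredholm if and only if $R_0(s)$ is invertible for every $s\in[a,b]$.*

The proof is in Appendix A.

### B. Partial Integral Equations

We collect all inputs in $w(t)\in\mathbb R^{n_w}$ and all outputs in $z(t)\in\mathbb R^{n_z}$. Both signals are locally square integrable.

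**Definition 3 (Solution of a PIE).** Given PI operators $\mathcal T,\mathcal T_w,\mathcal A,\mathcal B,\mathcal C$ and a matrix $D_w$, the pair $\{\mathbf f,z\}$ *solves the PIE* with input $w$ if $\mathcal T\mathbf f$ and $\mathcal T_ww$ are differentiable in $t$ and, for $t\ge0$,

$$
\partial_t(\mathcal T\mathbf f)+\partial_t(\mathcal T_ww)=\mathcal A\mathbf f+\mathcal Bw,\qquad z=\mathcal C\mathbf f+D_ww. \tag{1}
$$

## III. GPDEs: The Class of Models

Fix $n\ge1$ and orders $d=(d_1,\dots,d_n)$ with $d_k\ge0$. Set

$$
W^d=\mathbb R^{n_x}\times\prod_kW_{d_k},\qquad H=Z^{n_x,n},\qquad n_S=\sum_kd_k,\qquad p=n_x+n_S .
$$

For $\mathbf x=(x,\hat{\mathbf x})\in W^d$, let $\mathcal F\hat{\mathbf x}$ list the derivatives $\partial_s^j\hat{\mathbf x}_k$ with $j\le d_k$. Let $\mathbf b\hat{\mathbf x}\in\mathbb R^{2n_S}$ list the values at $a$, and then at $b$, of those with $j<d_k$.

Once its interconnection signals are eliminated, a GPDE of [1] takes the form

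$$
\dot{\mathbf x}=A\mathbf x+Bw,\qquad z=C\mathbf x+Dw,\qquad \Lambda\mathbf x=\Gamma w. \tag{2}
$$

Here $A:W^d\to H$, $C:W^d\to\mathbb R^{n_z}$ and $\Lambda:W^d\to\mathbb R^{n_{BC}}$ are PI operators applied to $(x,\mathbf b\hat{\mathbf x};\mathcal F\hat{\mathbf x})$. Thus we take coefficients to be essentially bounded and kernels to be separable. The operator $B$ is PI, and $D,\Gamma$ are matrices. The GPDE is *polynomial* if these PI operators are. The number $n_{BC}$ is arbitrary. We write

$$
X_w=\{\mathbf x\in W^d:\Lambda\mathbf x=\Gamma w\},\qquad A_0=A|_{X_0}.
$$

**Definition 4 (Solution and well-posedness).** Let $\Gamma w$ be differentiable. The pair $\{\mathbf x,z\}$ *solves the GPDE* if $\mathbf x(t)\in W^d$, $\mathbf x$ is differentiable in $H$, and (2) holds for $t\ge0$. The GPDE is *well-posed* if every $X_w$ is nonempty and $A_0$ generates a $C_0$-semigroup on $H$.

Define $J:W^d\to Z^{p,n}$ by

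$$
J\mathbf x=\Big(x,\ (\partial_s^j\hat{\mathbf x}_k(a))_{k,\,j<d_k}\ ;\ (\partial_s^{d_k}\hat{\mathbf x}_k)_k\Big).
$$

For $u\in W_r$ and $j<r$, Taylor's formula reads

$$
\partial_s^ju(s)=\sum_{i=j}^{r-1}\frac{(s-a)^{i-j}}{(i-j)!}\partial_s^iu(a)+\int_a^s\frac{(s-\theta)^{r-1-j}}{(r-1-j)!}\partial_s^ru(\theta)\,d\theta .
$$

Hence, as in [1], $J$ has a bounded inverse $E$, and $(x,\mathbf b\hat{\mathbf x};\mathcal F\hat{\mathbf x})$ is a polynomial PI operator applied to $J\mathbf x$. It follows that $AE$, $CE$ and $\Lambda E$ are PI, as is $E$ regarded as a map into $H$.

For orders $0\le\nu\le d$, we denote the corresponding maps on $W^\nu$ by $J_\nu$ and $E_\nu$. Adjoints of maps into $W^d$ or $W^\nu$ are always taken with respect to the inner product of $H$.

## IV. Representing a GPDE as a PIE

### A. A Rank Condition in Place of PIE-Compatibility

**Definition 5 (State map).** A *state map on $Z^{k,m}$* is a pair of linear maps $\mathcal T:Z^{k,m}\to W^d$ and $\mathcal T_w:\mathbb R^{n_w}\to W^d$ such that:

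- $J\mathcal T$ and $J\mathcal T_w$ are PI;
- for each $w$, the map $\mathbf f\mapsto\mathcal T\mathbf f+\mathcal T_ww$ is a bijection from $Z^{k,m}$ onto $X_w$.

The first requirement says that every term permitted in (2) becomes a PI operator after substitution. The maps of [1] satisfy this definition.

Let $\mathcal L=\Lambda E$, and write $\mathcal L(c,f)=L_0c+\int_a^bL_1f$. Define

$$
G=\mathcal L\mathcal L^*=L_0L_0^T+\int_a^bL_1(s)L_1(s)^Tds,\qquad \rho=\operatorname{rank}G,\qquad \kappa=n_x+n_S-\rho .
$$

Then $\operatorname{ran}G=\operatorname{ran}\mathcal L=\operatorname{ran}\Lambda$, so $\rho$ is the number of independent BCs. Up to ordering, the matrix $B_T$ of [1] consists of the last $n_S$ columns of $L_0$. PIE-compatibility therefore implies $G\succ0$ and $\kappa=n_x$.

### B. Construction of the State Map

**Theorem 6.** *Consider any GPDE (2).*

*(a) A state map on $Z^{k,m}$ exists if and only if $\operatorname{ran}\Gamma\subset\operatorname{ran}G$, $m=n$ and $k=\kappa$.*

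*Suppose now that $\operatorname{ran}\Gamma\subset\operatorname{ran}G$ and $\kappa\ge0$.*

*(b) Block 1 defines a state map. For all $w$, all $\mathbf x\in X_w$ and all $\mathbf f\in Z^{\kappa,n}$,*

$$
\mathbf x=\mathcal T\mathcal D\mathbf x+\mathcal T_ww,\qquad \mathcal D(\mathcal T\mathbf f+\mathcal T_ww)=\mathbf f. \tag{3}
$$

*If $\mathcal L$ is polynomial, then so are $J\mathcal T$, $J\mathcal T_w$ and $\mathcal DE$.*

*(c) There are also a state map and an operator $\mathcal D$, with $\mathcal DE$ PI, which satisfy (3) and*

$$
\|\mathcal T\mathbf f+\mathcal T_ww\|_{W^d}^2=\|\mathbf f\|^2+\|\mathcal T_ww\|_{W^d}^2 .
$$

*In particular, this $\mathcal T:Z^{\kappa,n}\to X_0$ is unitary for the standard Sobolev inner product.*

> **Block 1: Definitions used in Theorem 6.**
>
> Let $q_1,\dots,q_\rho$ be an orthonormal basis of $\operatorname{ran}\mathcal L^*=\{(L_0^Ty,\,L_1(\cdot)^Ty):y\in\mathbb R^{n_{BC}}\}$.
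>
> Let $e_1,\dots,e_\rho$ be the first coordinate vectors of $\mathbb R^p\times\{0\}\subset Z^{p,n}$.
>
> Set $\mathcal H_0=I$. For $i=1,\dots,\rho$, set
> $$v_i=\mathcal H_{i-1}e_i-q_i,\qquad \mathcal H_i=\Big(I-\frac{2\,v_i\otimes v_i}{\|v_i\|^2}\Big)\mathcal H_{i-1},$$
> with $\mathcal H_i=\mathcal H_{i-1}$ if $v_i=0$.
>
> For $(c,f)\in Z^{\kappa,n}$, set $\mathcal U(c,f)=\mathcal H_\rho\big((0_\rho,c),f\big)$. Finally, set
> $$\mathcal T=E\,\mathcal U,\qquad \mathcal T_w=E\mathcal L^*G^+\Gamma,\qquad \mathcal D=\mathcal U^*J .$$

Part (c) uses an isometric version of Taylor's formula, proved in Appendix B.

**Lemma 7.** *There is a unitary operator $\tilde J:W^d\to Z^{p,n}$ such that $\tilde JJ^{-1}$ and $J\tilde J^{-1}$ are PI.*

*Proof of Theorem 6.*

**Necessity in (a).** If a state map exists, then every $X_w$ is nonempty, so $\operatorname{ran}\Gamma\subset\operatorname{ran}G$. The PI operator $J\mathcal T:Z^{k,m}\to Z^{p,n}$ is injective. Its range is $\ker\mathcal L$, which is closed and has codimension $\rho$. So it is Fredholm of index $-\rho$. Lemma 2 gives $m=n$ and $k-p=-\rho$.

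**Statement (b), and sufficiency in (a).** The vectors $e_i$ exist because $\kappa\ge0$. Each $\mathcal H_i$ is unitary, being a product of reflections.

We claim that $\mathcal H_ie_j=q_j$ for $j\le i$. Assume this for $i-1$. For $j<i$, both $\mathcal H_{i-1}e_i$ and $q_i$ are orthogonal to $q_j=\mathcal H_{i-1}e_j$. The $i$th reflection therefore fixes $q_j$. It also exchanges the unit vectors $\mathcal H_{i-1}e_i$ and $q_i$, which proves the claim.

It follows that $\mathcal U$ is an isometry from $Z^{\kappa,n}$ onto $\{q_1,\dots,q_\rho\}^\perp=\ker\mathcal L$. Thus $\mathcal T$ is a bijection onto $X_0$, and $\mathcal D\mathcal T=I$. Moreover,

$$
\Lambda\mathcal T_w=GG^+\Gamma=\Gamma,\qquad \mathcal D\mathcal T_w=(\mathcal L\mathcal U)^*G^+\Gamma=0 .
$$

The first identity gives $X_w=X_0+\mathcal T_ww$, and (3) follows.

The function components of the $q_i$ are bounded, and are polynomial if $\mathcal L$ is. By induction the same holds for the $v_i$. Hence $\mathcal U$ is PI, and is polynomial if $\mathcal L$ is. This gives the assertions about $J\mathcal T=\mathcal U$, $J\mathcal T_w=\mathcal L^*G^+\Gamma$ and $\mathcal DE=\mathcal U^*$.

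**Statement (c).** Repeat the construction with $\tilde J$, $\tilde J^{-1}$ and $\tilde{\mathcal L}=\Lambda\tilde J^{-1}$ in place of $J$, $E$ and $\mathcal L$. By Lemma 7, $\tilde{\mathcal L}$ is PI, and it has the same range as $\mathcal L$. The same lemma shows that the resulting $J\mathcal T$, $J\mathcal T_w$ and $\mathcal DE$ are PI. Finally, $\tilde J\mathcal T\mathbf f$ has norm $\|\mathbf f\|$ and lies in $\ker\tilde{\mathcal L}$, while $\tilde J\mathcal T_ww$ lies in the orthogonal complement $\operatorname{ran}\tilde{\mathcal L}^*$. ∎

Any other state map $\mathcal T'$, including that of [1], equals $\mathcal T(\mathcal D\mathcal T')$, where $\mathcal D\mathcal T'$ is a bijective PI operator.

**Illustration 1 (Neumann conditions).** Let $u\in W_2[0,1]$ with $u_s(0)=u_s(1)=0$. Then $\mathcal L(c,f)=(c_2,\,c_2+\int_0^1f)$, so $\rho=2$ and $\kappa=0$. With $q_1=(0,0;1)$ and $q_2=e_2$, Block 1 gives

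$$
(\mathcal Tf)(s)=\Big(1-\frac{s^2}2\Big)\int_0^1f(\theta)d\theta+\int_0^s(s-\theta)f(\theta)d\theta ,
$$

and $\mathcal Du=u_{ss}+u(0)$ on $X_0$. The BCs force $u_{ss}$ to have mean zero, so the mean of $f$ is free to carry $u(0)$. The heat equation becomes $\partial_t(\mathcal Tf)=f-\int_0^1f$ on all of $L_2$.

### C. The Associated PIE System

**Theorem 8.** *Take $\mathcal T,\mathcal T_w,\mathcal D$ from Theorem 6(b) or 6(c), and set*

$$
\mathcal A=A\mathcal T,\qquad\mathcal B=B+A\mathcal T_w,\qquad\mathcal C=C\mathcal T,\qquad D_w=D+C\mathcal T_w .
$$

*These operators are PI. In case (b), they are polynomial if the GPDE is. Let $\Gamma w$ be differentiable.*

1. *If $\{\mathbf x,z\}$ solves (2), then $\{\mathcal D\mathbf x,z\}$ solves (1).*
2. *If $\{\mathbf f,z\}$ solves (1), then $\{\mathcal T\mathbf f+\mathcal T_ww,z\}$ solves (2).*

*The two correspondences are mutually inverse.*

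*Proof.* We have $\mathcal T=E(J\mathcal T)$ and $\mathcal A=(AE)(J\mathcal T)$, and similarly for the other operators. This proves the first assertions.

By (3), trajectories with $\mathbf x(t)\in X_{w(t)}$ correspond bijectively to trajectories in $Z^{\kappa,n}$. Since $\mathcal T_w$ factors through $\Gamma$, the function $\mathcal T_ww$ is differentiable. Hence $\mathbf x$ is differentiable in $H$ exactly when $\mathcal T\mathbf f$ is. Substituting $\mathbf x=\mathcal T\mathbf f+\mathcal T_ww$ turns the first two equations of (2) into (1), and conversely. ∎

**Corollary 9.** *Every well-posed GPDE satisfies $\operatorname{ran}\Gamma\subset\operatorname{ran}G$ and $\kappa=n_x$. It is therefore equivalent to a PIE on $H$, which can be chosen polynomial if the GPDE is.*

*Proof.* The inclusion holds because each $X_w$ is nonempty. For large real $\lambda$, the operator $\lambda-A_0:X_0\to H$ is bijective. Hence $\mathbf x\mapsto((\lambda-A)\mathbf x,\Lambda\mathbf x)$ is a bijection from $W^d$ onto $H\times\operatorname{ran}\Lambda\cong Z^{n_x+\rho,n}$. Its composition with $E$ is a bijective PI operator on $Z^{p,n}$. Lemma 2 gives $p=n_x+\rho$. ∎

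## V. Properties Shared by the GPDE and its PIE

We call a system *$(M,\alpha)$-stable* in a given norm if every solution with $w=0$ satisfies $\|\mathbf x(t)\|\le Me^{-\alpha t}\|\mathbf x(0)\|$. It is *exponentially stable* if this holds for some $M$ and some $\alpha>0$.

**Corollary 10.** *In the setting of Theorem 8, the following hold.*

1. *From corresponding initial states, the GPDE and the PIE have the same input-output pairs. They therefore satisfy the same gain bounds, in open loop or under any output feedback.*
2. *The GPDE is exponentially stable in $W^d$ if and only if the PIE is exponentially stable in $Z^{\kappa,n}$. With the map of Theorem 6(c), the admissible pairs $(M,\alpha)$ coincide.*
3. *If the GPDE is well-posed, these stability properties are also equivalent to exponential stability of the GPDE in $H$.*

*Proof.* Statement 1 follows from Theorem 8. Statement 2 holds because $\mathcal T:Z^{\kappa,n}\to X_0$ is an isomorphism, and is unitary in case (c).

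For statement 3, the solutions with $w=0$ are the orbits $e^{tA_0}\mathbf x^0$ with $\mathbf x^0$ in the dense subspace $X_0$. For large $\lambda$, the operator $\lambda-A_0$ is an isomorphism from $(X_0,\|\cdot\|_{W^d})$ onto $H$, and it commutes with $e^{tA_0}$. The semigroups on these two spaces are therefore similar. ∎

## VI. Exact Convex Conditions for Internal Stability

Throughout this section the GPDE is polynomial, and $\mathcal T$ is the map of Theorem 6(b).

### A. A Positivstellensatz for PI Operators

**Definition 11.** Let $g(s)=(s-a)(b-s)$. The cone $\Sigma$ consists of finite sums of operators $\mathcal G^*\mathcal G$ and $\mathcal G^*g\,\mathcal G$, where $\mathcal G$ is a polynomial PI operator with values in some $L_2^q$.

Finite-dimensional vectors embed isometrically in $L_2$ as scaled constant functions. So for every polynomial PI operator $\mathcal G$ we have $\mathcal G^*\mathcal G\in\Sigma$ and $\mathcal G^*\Sigma\,\mathcal G\subset\Sigma$.

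If the degrees are bounded, each $\mathcal G$ in Definition 11 is a constant matrix times one fixed operator $\mathcal Z$ built from monomials. The sums are then exactly the operators $\mathcal Z^*(Q+gQ')\mathcal Z$ with matrices $Q,Q'\succeq0$. At each degree, membership is thus an SDP constraint of the kind used in [2], [8].

**Theorem 12.** *Every coercive polynomial PI operator $\mathcal R$ on $Z^{k,n}$ belongs to $\Sigma$.*

*Proof.* Rescale so that $[a,b]=[0,1]$. Let $\iota:Z^{k,n}\to L_2^{k+n}$ be the isometric embedding. Then $\mathcal R'=\iota\mathcal R\iota^*+I-\iota\iota^*$ is coercive and polynomial, and $\mathcal R=\iota^*\mathcal R'\iota$. So we may assume $k=0$. Let $\mathcal R\ge\epsilon I$.

Let $\mathfrak A$ be the algebra of polynomial PI operators on $L_2^n$. It is generated by the constant matrices, the operator $S$ of multiplication by $s$, the operator $(Vf)(s)=\int_0^sf$, and $V^*$. Let $\Sigma_0\subset\Sigma$ be the cone obtained by requiring $\mathcal G\in\mathfrak A$ in Definition 11.

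**Step 1: For each $X\in\mathfrak A$ there is $c_X\ge0$ with $c_XI-X^*X\in\Sigma_0$.** The operators with this property form a subalgebra, because

$$
(X+Y)^*(X+Y)+(X-Y)^*(X-Y)=2X^*X+2Y^*Y,
$$
$$
c_Xc_YI-(XY)^*XY=Y^*(c_XI-X^*X)Y+c_X(c_YI-Y^*Y).
$$

Constant matrices have the property. So does $S$, since $1-s^2=(1-s)^2+2g$.

For $u=Vf$, integration by parts gives $2\int_0^1(1-s)f^Tu=\|u\|^2$. Therefore

$$
4\|f\|^2-\|u\|^2=\|2f-(1-s)u\|^2+\|su\|^2+2\langle u,gu\rangle .
$$

This shows $4I-V^*V\in\Sigma_0$. The reflection $s\mapsto1-s$ gives the same for $V^*$.

**Step 2: Separation.** For self-adjoint $X\in\mathfrak A$,

$$
(c_X+1)I\pm2X=(c_XI-X^2)+(I\pm X)^2\in\Sigma_0 .
$$

Thus $I$ is an algebraic interior point of $\Sigma_0$ in the self-adjoint part of $\mathfrak A$.

Suppose $\mathcal R\notin\Sigma_0$. The Hahn–Banach theorem gives a linear functional $\varphi$ with $\varphi\ge0$ on $\Sigma_0$, $\varphi(I)=1$ and $\varphi(\mathcal R)\le0$. Extend it to $\mathfrak A$ by $\varphi(X)=\varphi((X+X^*)/2)$.

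The form $\varphi(X^*Y)$ is symmetric and positive semidefinite. Dividing out its null space and completing gives a Hilbert space $\mathfrak K$. By Step 1, $\varphi(Y^*X^*XY)\le c_X\varphi(Y^*Y)$. Left multiplication therefore defines a unital $*$-representation $\pi$ of $\mathfrak A$ by bounded operators on $\mathfrak K$. It maps $\Sigma_0$ to positive semidefinite operators, and $\varphi(\mathcal R)=\langle[I],\pi(\mathcal R)[I]\rangle$. We will reach a contradiction by showing $\pi(\mathcal R)\ge\epsilon I$.

**Step 3: The finite-rank part.** Let $\mathfrak F$ be the span of the operators $\phi\otimes\psi$ with $\phi,\psi$ polynomial. This is a $*$-ideal of $\mathfrak A$. So the closed span $\mathfrak K_1$ of $\pi(\mathfrak F)\mathfrak K$ reduces $\pi$, and $\pi(\mathfrak F)$ vanishes on $\mathfrak K_1^\perp$.

Let $\Pi_N\in\mathfrak F$ be the orthogonal projection onto polynomials of degree at most $N$. Each $F\in\mathfrak F$ satisfies $\Pi_NF=F$ for large $N$. Hence the increasing subspaces $\operatorname{ran}\pi(\Pi_N)$ have dense union in $\mathfrak K_1$.

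The operator $\Pi_N(\mathcal R-\epsilon I)\Pi_N$ is positive semidefinite on a finite-dimensional space of polynomials. It therefore equals $F^*F$ for some $F\in\mathfrak F$. Applying $\pi$ and using density, we get $\pi(\mathcal R)\ge\epsilon I$ on $\mathfrak K_1$.

**Step 4: The complementary part.** Let $\sigma$ and $v$ be the restrictions of $\pi(S)$ and $\pi(V)$ to $\mathfrak K_1^\perp$. Since $V+V^*\in\mathfrak F$, we have $v^*=-v$, and hence $\|v^j\|=\|v\|^j$.

The kernel of $V^j$ is $(s-\theta)^{j-1}/(j-1)!$ for $\theta<s$, so $SV^j-V^jS=jV^{j+1}$. It follows that

$$
j\|v\|^{j+1}\le2\|\sigma\|\,\|v\|^j\qquad\text{for every }j\ge1 .
$$

Thus $v=0$. On $\mathfrak K_1^\perp$ we therefore have $\pi(\mathcal R)=\pi(R_0(S))$, where $R_0\succeq\epsilon I$ is the multiplier of $\mathcal R$.

By the matrix Markov–Lukács theorem [19], a symmetric matrix polynomial which is positive semidefinite on $[0,1]$ is a finite sum of terms $F^TF$ and $gF^TF$, with $F$ a square matrix polynomial. Hence $R_0(S)-\epsilon I\in\Sigma_0$, and $\pi(\mathcal R)\ge\epsilon I$ on $\mathfrak K_1^\perp$ as well. ∎

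### B. Feasibility of the Standard Stability Test

The SDP form of [1, Thm. 23] asks for $\epsilon,\delta>0$ and a polynomial PI operator $\mathcal P$ such that

$$
\mathcal P-\epsilon I\in\Sigma,\qquad -(\mathcal A^*\mathcal P\mathcal T+\mathcal T^*\mathcal P\mathcal A)-\delta\,\mathcal T^*\mathcal T\in\Sigma. \tag{4}
$$

Its feasibility depends on the following form of energy identity.

**Definition 13 (Gårding type).** The GPDE is of *Gårding type* if

$$
-2\langle\mathcal P_0\mathbf x,A\mathbf x\rangle=\langle J_\nu\mathbf x,\mathcal RJ_\nu\mathbf x\rangle+\langle J\mathbf x,\mathcal SJ\mathbf x\rangle\qquad\text{for all }\mathbf x\in X_0, \tag{5}
$$

for some orders $0\le\nu\le d$ and some polynomial PI operators such that:

- $\mathcal P_0$ is coercive and $\mathcal S\in\Sigma$;
- $\mathcal R$ is self-adjoint, and its multiplier is positive definite on $[a,b]$.

Only the multiplier of $\mathcal R$ is restricted, so a model of Gårding type may have any finite number of unstable modes.

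**Theorem 14.** *For a well-posed polynomial GPDE, the following are equivalent.*

1. *The SDP (4) is feasible at some finite degree.*
2. *The GPDE is exponentially stable and of Gårding type.*

*Suppose moreover that (5) holds with every $\nu_k\ge1$, and that $\|e^{tA_0}\|\le Me^{-\beta t}$. Then for every $\alpha<\beta$, (4) is feasible with $\mathcal A+\alpha\mathcal T$ in place of $\mathcal A$. The certified decay rates thus approach the true rate.*

The proof corrects $\mathcal P_0$ by an operator of finite rank. The following lemma, proved in Appendix C, supplies the correction.

**Lemma 15.** *Let the GPDE be polynomial, well-posed and exponentially stable. Let $\mathcal R$ be a self-adjoint polynomial PI operator on $Z^{k,n}$ whose multiplier is positive definite on $[a,b]$. Let $\mathcal E:Z^{k,n}\to H$ be an injective polynomial PI operator. Then there are $\mathcal P_1\in\Sigma$ and a self-adjoint polynomial PI operator $\mathcal Y$ such that $\mathcal R-\mathcal E^*\mathcal Y\mathcal E$ is coercive and*

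$$
2\langle\mathcal P_1\mathbf x,A\mathbf x\rangle=\langle\mathbf x,\mathcal Y\mathbf x\rangle\qquad\text{for all }\mathbf x\in X_0 .
$$

*Proof of Theorem 14.* Suppose (4) holds, and let $\mathcal S'$ be the second operator in (4). Along solutions, $\frac d{dt}\langle\mathbf x,\mathcal P\mathbf x\rangle\le-\delta\|\mathbf x\|_H^2$. Since $\mathcal P$ is bounded and coercive, the GPDE is exponentially stable. Identity (5) holds with $\mathcal P_0=\mathcal P$, $\nu=0$, $\mathcal R=\delta I$ and $\mathcal S=\mathcal U\mathcal S'\mathcal U^*$.

Conversely, suppose statement 2 holds. Apply Lemma 15 to the operator $\mathcal R$ of (5), with $\mathcal E=E_\nu$. For small $\delta>0$, the operator

$$
\mathcal R_\delta=\mathcal R-E_\nu^*(\mathcal Y+\delta I)E_\nu
$$

is coercive. By Theorem 12 it belongs to $\Sigma$.

Set $\mathcal P=\mathcal P_0+\mathcal P_1$, and substitute $\mathbf x=\mathcal T\mathbf f$ in (5). This gives

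$$
-(\mathcal A^*\mathcal P\mathcal T+\mathcal T^*\mathcal P\mathcal A)-\delta\,\mathcal T^*\mathcal T=(J_\nu\mathcal T)^*\mathcal R_\delta(J_\nu\mathcal T)+\mathcal U^*\mathcal S\,\mathcal U .
$$

The right side is in $\Sigma$, because $J_\nu\mathcal T$ and $\mathcal U$ are polynomial PI operators. Theorem 12 also gives $\mathcal P-\epsilon I\in\Sigma$ for small $\epsilon>0$.

Finally, replacing $A$ by $A+\alpha I$ changes $\mathcal R$ by $-2\alpha E_\nu^*\mathcal P_0E_\nu$. This operator has zero multiplier when every $\nu_k\ge1$. The shifted model is then stable and of Gårding type, which proves the last assertion. ∎

### C. Parabolic, Hyperbolic and Delay Systems

We now give two classes for which (5) can be read off from the principal part and the BCs. All coefficient matrices are polynomial, and matrix conditions are required on all of $[a,b]$. The symbols $\mathcal N_1,\mathcal N_2$ denote polynomial PI operators. They carry the ODE dynamics, the couplings and the nonlocal terms.

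**Class (P): parabolic systems of order $2r$.** Let $d_k=2r$ and $\nu_k=r\ge1$ for all $k$. Let

$$
A\mathbf x=(0,L\hat{\mathbf x})+\mathcal N_1J_\nu\mathbf x,\qquad L=-\sum_{i,j=0}^r(-\partial_s)^iM_{ij}(s)\partial_s^j,\qquad M_{rr}+M_{rr}^T\succ0 .
$$

Let $\gamma_0\hat{\mathbf x}\in\mathbb R^{2rn}$ list the boundary values of the derivatives of order less than $r$. Define $\gamma_1$ by Green's formula,

$$
\langle y,L\hat{\mathbf x}\rangle=-\sum_{i,j}\langle\partial_s^iy,M_{ij}\partial_s^j\hat{\mathbf x}\rangle+(\gamma_0y)^T\gamma_1\hat{\mathbf x}. \tag{6}
$$

For any subspace $U\subset\mathbb R^{2rn}$ and any matrix $F$, the BCs are

$$
\gamma_0\hat{\mathbf x}-Fx\in U,\qquad\gamma_1\hat{\mathbf x}-\mathcal N_2J_\nu\mathbf x\in U^\perp .
$$

These include conditions of Dirichlet, Neumann, Robin and periodic type.

**Class (H): strictly dissipative hyperbolic systems.** Let $d_k=1$ for all $k$, and let

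$$
A\mathbf x=(0,M\partial_s\hat{\mathbf x}+N\hat{\mathbf x})+\mathcal N_1(x,\mathbf b\hat{\mathbf x};\hat{\mathbf x}),\qquad K\,\mathbf b\hat{\mathbf x}=\mathcal N_2\mathbf x .
$$

Here $M(s)$ is invertible, $K\in\mathbb R^{n\times2n}$ has rank $n$, and $\mathcal N_1$ has zero multiplier. In the spirit of [20], we require a polynomial $Q(s)=Q(s)^T\succ0$ such that:

- $QM$ is symmetric and $(QM)'-QN-N^TQ\succ0$;
- $\operatorname{diag}\big((QM)(a),-(QM)(b)\big)$ is positive definite on $\ker K$.

**Proposition 16.** *Every model in class (P) or (H) is well-posed and of Gårding type. It is therefore exponentially stable if and only if (4) is feasible at some degree.*

The proof is in Appendix D. No smallness is assumed of $\mathcal N_1$, $\mathcal N_2$ or $F$.

Class (H) contains all retarded linear systems with finitely many delays $\tau_i$ and polynomial distributed-delay kernels. To see this, write each delay as $\tau_i\partial_t\hat{\mathbf x}_i=\partial_s\hat{\mathbf x}_i$ on $[0,1]$ with $\hat{\mathbf x}_i(1)=x$, and take $Q=(1+s)M^{-1}$.

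### D. A Test for Models Not of Gårding Type

For analytic semigroups, a modified SDP removes the need for (5).

**Theorem 17.** *Let the GPDE be polynomial and well-posed, with every $d_k\ge1$, and let $e^{tA_0}$ be analytic. Choose $\Omega\ge0$ so that every eigenvalue with $\operatorname{Re}\lambda\ge0$ satisfies $|\lambda|\le\Omega$. Then the GPDE is exponentially stable if and only if there are $\mathcal P\in\Sigma$ and $\epsilon>0$ with*

$$
\mathcal A^*\mathcal A-\Omega^2\mathcal T^*\mathcal T-(\mathcal A^*\mathcal P\mathcal T+\mathcal T^*\mathcal P\mathcal A)-\epsilon I\in\Sigma. \tag{7}
$$

By sectoriality, every sufficiently large $\Omega$ is admissible. Its value must be supplied to the test, for example from a resolvent estimate.

*Proof.* Suppose the GPDE is exponentially stable. Then $\mathcal A=A_0\mathcal T$ is bijective, so by Lemma 2 its multiplier is invertible on $[a,b]$. The operator $\mathcal T$ is injective and has zero multiplier. Apply Lemma 15 with $\mathcal R=\mathcal A^*\mathcal A-\Omega^2\mathcal T^*\mathcal T$ and $\mathcal E=\mathcal T$. Since $\mathcal T^*\mathcal Y\mathcal T=\mathcal A^*\mathcal P_1\mathcal T+\mathcal T^*\mathcal P_1\mathcal A$, Theorem 12 gives (7) with $\mathcal P=\mathcal P_1$ and small $\epsilon$.

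Conversely, suppose (7) holds. If $\mathbf x=\mathcal T\mathbf f$ were an eigenvector with $\operatorname{Re}\lambda\ge0$, then

$$
0<\epsilon\|\mathbf f\|^2\le(|\lambda|^2-\Omega^2)\|\mathbf x\|_H^2-2\operatorname{Re}\lambda\,\langle\mathbf x,\mathcal P\mathbf x\rangle\le0 .
$$

So there is no such eigenvalue. The resolvent is compact, because $X_0$ embeds compactly in $H$. By sectoriality, each right half-plane then contains only finitely many spectral points, all of them eigenvalues. The spectral bound is therefore negative. For an analytic semigroup it equals the growth bound. ∎

## VII. Examples

### A. A Periodic Fourth-Order Equation

Consider $u_t=-u_{ssss}-\sigma u_{ss}-c(s)u$ on $[0,1]$, with $\sigma\in\mathbb R$, $c$ polynomial and periodic BCs. This model is not PIE-compatible, but $\rho=4$ and $\kappa=0$. Fourier expansion shows that one state map is

$$
(\mathcal Tf)(s)=\int_0^1\Big(1-\tfrac1{24}B_4(|s-\theta|)\Big)f(\theta)\,d\theta,\qquad B_4(t)=t^2(1-t)^2-\tfrac1{30},
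$$

with inverse $u\mapsto u_{ssss}+\int_0^1u$. The model belongs to class (P). By Theorem 14, the SDP certifies every decay rate below the true one.

### B. Too Few or Too Many Boundary Conditions

The Timoshenko beam of [1, Sec. VII-B] has $n_S=6$ and four independent BCs. Two more BCs are derived there to obtain a square $B_T$. Theorem 6 applies to the original four, and gives the state space $\mathbb R^2\times L_2^4$.

By contrast, the domain $\{u\in W_1:u(a)=u(b)=0\}$ has $\kappa=-1$. It admits no state map on any $Z^{k,m}$.

### C. A Stable Diffusion Equation on which the Standard Test Fails

The model of [1, Sec. VII-C], with zero inputs, is

$$
u_t=u+u_{ss},\qquad u(t,0)=\int_0^1u(t,s)\,ds,\qquad u(t,1)=0. \tag{8}
$$

**Proposition 18.** *The model (8) generates an exponentially stable analytic semigroup on $L_2$. However, no coercive polynomial PI operator $\mathcal P$ satisfies $\mathcal A^*\mathcal P\mathcal T+\mathcal T^*\mathcal P\mathcal A\le0$. Thus (4) is infeasible at every degree, while (7) is feasible for every $\Omega$.*

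*Proof.*

**Generation.** The domain $X_0$ is dense in $L_2$, because no nontrivial combination of its two defining functionals is $L_2$-bounded. Let $\Delta$ be the Dirichlet Laplacian. For $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, the problem $\lambda u-u_{ss}=y$ with $u\in X_0$ is equivalent to

$$
u=(\lambda-\Delta)^{-1}y+h_\lambda\int_0^1u,\qquad h_\lambda(s)=\frac{\sinh(\sqrt\lambda\,(1-s))}{\sinh\sqrt\lambda}.
$$

In this half-plane $\|h_\lambda\|\to0$ as $|\lambda|\to\infty$. For large $|\lambda|$ there is therefore a unique solution, and $\|u\|\le2\|y\|/|\lambda|$. This gives an analytic semigroup, and adding the term $u$ preserves analyticity.

**Stability.** The coefficients $u_j=\langle u,\sqrt2\sin j\pi s\rangle$ satisfy

$$
\dot u_j=(1-j^2\pi^2)u_j+\sqrt2\,j\pi\,u(t,0),\qquad |u(t,0)|\le\|u(t)\| .
$$

Let $\mu(t)=\sup_{\tau\le t}e^\tau\|u(\tau)\|$. Variation of constants gives $e^t|u_j(t)|\le|u_j(0)|+a_j\mu(t)$, where $a_j=\sqrt2\,j\pi/(j^2\pi^2-2)$. Now

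$$
\sum_ja_j^2\le\frac13\Big(\frac{\pi^2}{\pi^2-2}\Big)^2<\frac9{16}.
$$

Hence $\mu(t)\le\|u(0,\cdot)\|+\frac34\mu(t)$, and so $\|u(t)\|\le4e^{-t}\|u(0,\cdot)\|$.

**Infeasibility.** Suppose $\mathcal P$ is coercive and polynomial, with parameters $R_0,R_1,R_2$, and $\langle\mathcal Pu,u+u_{ss}\rangle\le0$ on $X_0$. Since $\mathcal P$ is bounded on $W_1$, integration by parts gives a constant $c$ with

$$
(\mathcal Pu)(1)\,u_s(1)-(\mathcal Pu)(0)\,u_s(0)\le c\|u\|_{W_1}^2\qquad\text{for all }u\in X_0 . \tag{9}
$$

Choose a smooth $\chi$ on $[0,\infty)$, supported in $[0,1)$, with $\chi(0)=0$, $\chi'(0)=1$ and $\int\chi=0$. For $\alpha_0,\alpha_1\in\mathbb R$, set

$$
v_j(s)=\big(\alpha_0\chi(js)-\alpha_1\chi(j(1-s))\big)/j .
$$

Then $v_j\in X_0$, $v_j'(0)=\alpha_0$, $v_j'(1)=\alpha_1$, and $v_j\to0$ in $W_1$. Apply (9) to $u+v_j$ and let $j\to\infty$. Since $\alpha_0$ and $\alpha_1$ are arbitrary, $(\mathcal Pu)(0)=(\mathcal Pu)(1)=0$. By the BCs, this means

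$$
\int_0^1\big(R_0(0)+R_2(0,\theta)\big)u(\theta)\,d\theta=0,\qquad\int_0^1R_1(1,\theta)u(\theta)\,d\theta=0 .
$$

Density of $X_0$ gives $R_2(0,\theta)=-R_0(0)$ and $R_1(1,\theta)=0$ for all $\theta$. Self-adjointness gives $R_2(0,1)=R_1(1,0)$. Therefore $R_0(0)=0$, which contradicts coercivity.

Feasibility of (7) follows from Theorem 17. ∎

## VIII. Conclusion

A GPDE has an unconstrained PIE state space exactly when its BCs can be met for every input and at most $n_x+n_S$ of them are independent. Every well-posed GPDE passes this test, and a finite product of reflections produces the state map.

For well-posed polynomial models, the standard SDP is feasible exactly when the model is stable and of Gårding type. The latter property holds for broad parabolic, hyperbolic and delay classes, but can fail under nonlocal BCs. For analytic semigroups, a modified SDP avoids it. The results concern one spatial variable, and they give no bound on the degree of a certificate.

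## References

[1] S. Shivakumar, A. Das, S. Weiland, M. Peet, "Extension of the partial integral equation representation to GPDE input-output systems," arXiv:2205.03735.

[2] M. Peet, "A partial integral equation (PIE) representation of coupled linear PDEs and scalable stability analysis using LMIs," *Automatica*, 2021.

[3] D. Jagt, S. Chernyshenko, M. Peet, "Representation and stability analysis of 1D PDEs with periodic boundary conditions," arXiv:2503.22896.

[4] D. Jagt, M. Peet, "A state-space representation of coupled linear multivariate PDEs and stability analysis using SDP," arXiv:2508.14840.

[5] D. Jagt, M. Peet, "Verifying well-posedness of linear PDEs using convex optimization," arXiv:2604.00573.

[6] M. Peet, "Hierarchical stability and Lyapunov conditions for linear PDEs," arXiv:2603.17536.

[7] M. Peet, A. Papachristodoulou, "Using polynomial semi-separable kernels to construct infinite-dimensional Lyapunov functions," *Proc. IEEE CDC*, 2008.

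[8] S. Shivakumar, A. Das, M. Peet, "PIETOOLS: A Matlab toolbox for manipulation and optimization of partial integral operators," arXiv:1910.01338.

[9] M. Peet, P.-A. Bliman, "On the conservatism of the sum-of-squares method for analysis of time-delayed systems," *Automatica*, 2011.

[10] M. Bajodek, A. Seuret, F. Gouaisbaut, "On the necessity of sufficient LMI conditions for time-delay systems arising from Legendre approximation," arXiv:2207.08423.

[11] L. N. Trefethen, "Householder triangularization of a quasimatrix," *IMA J. Numer. Anal.*, 2010.

[12] R. E. Kalman, "Contributions to the theory of optimal control," *Bol. Soc. Mat. Mexicana*, 1960.

[13] M. Putinar, "Positive polynomials on compact semi-algebraic sets," *Indiana Univ. Math. J.*, 1993.

[14] J. W. Helton, S. McCullough, "A Positivstellensatz for non-commutative polynomials," *Trans. Amer. Math. Soc.*, 2004.

[15] D. Kleinecke, "On operator commutators," *Proc. Amer. Math. Soc.*, 1957.

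[16] P. Goulart, S. Chernyshenko, "Global stability analysis of fluid flows using sum-of-squares," *Physica D*, 2012.

[17] T. Iwasaki, S. Hara, "Generalized KYP lemma: Unified frequency domain inequalities with design applications," *IEEE Trans. Automat. Control*, 2005.

[18] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[19] H. Dette, W. Studden, "Matrix measures, moment spaces and Favard's theorem for the interval $[0,1]$ and $[0,\infty)$," *Linear Algebra Appl.*, 2002.

[20] G. Bastin, J.-M. Coron, *Stability and Boundary Stabilization of 1-D Hyperbolic Systems*, Birkhäuser, 2016.

## Appendix

### A. The Index of a PI Operator: Proof of Lemma 2

Let $\mathcal M:L_2^m\to L_2^n$ be multiplication by $R_0$. The PI operator differs from $\operatorname{diag}(0_{l\times k},\mathcal M)$ by a compact operator. It is therefore Fredholm exactly when $\mathcal M$ is, and its index is then $k-l+\operatorname{ind}\mathcal M$.

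The kernels of $\mathcal M$ and $\mathcal M^*$ are invariant under multiplication by indicator functions. So each is either zero or infinite-dimensional. Hence a Fredholm $\mathcal M$ is invertible and has index zero.

If $m>n$, the orthogonal projection onto $\ker R_0(s)$ is a measurable, nowhere zero matrix function. One of its columns would be a nonzero element of $\ker\mathcal M$. The same argument for $\mathcal M^*$ excludes $m<n$.

Finally, let $R_0$ be continuous. If it is invertible everywhere, then so is $\mathcal M$. If $R_0(s_0)y=0$ with $y\ne0$, then multiples of $y$ concentrated near $s_0$ show that $\mathcal M$ is not bounded below. ∎

### B. Unitary Coordinates on Sobolev Space: Proof of Lemma 7

It suffices to treat one scalar component $u\in W_r$ with $r\ge1$. Set $\xi=(u,\dots,u^{(r-1)})$. Then $\xi'=F\xi+e\,u^{(r)}$, where $F$ is the upper shift matrix and $e$ is the last coordinate vector.

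The linear-quadratic Riccati equation

$$
-\Psi'=F^T\Psi+\Psi F-\Psi ee^T\Psi+I,\qquad\Psi(b)=0,
$$

has a smooth symmetric solution on $[a,b]$ [12]. Put $f=u^{(r)}+e^T\Psi\xi$. Differentiation gives $(\xi^T\Psi\xi)'=f^2-|\xi|^2-|u^{(r)}|^2$, and hence

$$
\|u\|_{W_r}^2=\xi(a)^T\Psi(a)\xi(a)+\|f\|_{L_2}^2. \tag{10}
$$

Let $\Phi$ be the fundamental matrix of $F-ee^T\Psi$, with $\Phi(a)=I$. Every pair $(\xi(a),f)$ arises from exactly one $u$, which is given by

$$
\xi(s)=\Phi(s)\xi(a)+\int_a^s\Phi(s)\Phi(\theta)^{-1}e\,f(\theta)\,d\theta,\qquad u^{(r)}=f-e^T\Psi\xi. \tag{11}
$$

Taking $f=0$ in (10) shows that $\Psi(a)\succ0$. So $\tilde Ju=(\Psi(a)^{1/2}\xi(a),f)$ is unitary. Taylor's formula shows that $\tilde JJ^{-1}$ is PI, and (11) shows that $J\tilde J^{-1}$ is PI. ∎

### C. The Finite-Rank Correction: Proof of Lemma 15

We need two auxiliary results.

**Lemma 19.** *Let $\mathcal R$ and $\mathcal E$ be as in Lemma 15, and let $\mathfrak D$ be any dense subspace of $H$. Then there are $c_1,\dots,c_l\in\mathfrak D$ for which $\mathcal R+\mathcal E^*(\sum_ic_i\otimes c_i)\mathcal E$ is coercive.*

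*Proof.* The operator $\mathcal R$ is the sum of the coercive operator $\operatorname{diag}(I,R_0)$ and a compact self-adjoint operator. Hence $\mathcal R\ge2\eta I-\mathcal K$ for some $\eta>0$ and some compact $\mathcal K\ge0$. By the spectral theorem, a finite sum $\sum_i\psi_i\otimes\psi_i$ lies at distance less than $\eta$ from $\mathcal K$. Since $\mathcal E$ is injective, $\mathcal E^*\mathfrak D$ is dense. We may therefore take $\psi_i=\mathcal E^*c_i$ with $c_i\in\mathfrak D$. ∎

**Lemma 20.** *Let the GPDE be polynomial, well-posed and exponentially stable. Then $A_0^*$ maps the polynomials in its domain to polynomials, and these polynomials are dense in $D(A_0^*)$ for the graph norm.*

*Proof.* Let $N=\max_kd_k$ and $\mathcal A_E=AE$, so that $\langle\phi,A\mathbf x\rangle=\langle\mathcal A_E^*\phi,J\mathbf x\rangle$. For $\psi=(c,h)\in Z^{p,n}$ with $h\in C^N$, integration by parts gives

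$$
\langle\psi,J\mathbf x\rangle=\langle J^\dagger\psi,\mathbf x\rangle_H+\beta(\psi)^T\mathbf b\hat{\mathbf x}\qquad\text{for all }\mathbf x\in W^d. \tag{12}
$$

Here $J^\dagger\psi$ consists of the first $n_x$ entries of $c$ and the functions $(-\partial_s)^{d_k}h_k$. The linear maps $J^\dagger$ and $\beta$ are continuous in the $C^N$ norm, and $\beta$ takes values in $\mathbb R^{2n_S}$.

**Polynomial images.** Let $\phi\in D(A_0^*)$ be polynomial. The functional $\langle\phi,A\mathbf x\rangle-\langle A_0^*\phi,\mathbf x\rangle$ on $W^d$ vanishes on $\ker\Lambda$. So it equals $y^T\Lambda\mathbf x$ for some vector $y$. Thus

$$
\langle A_0^*\phi,\mathbf x\rangle=\langle\mathcal A_E^*\phi-\mathcal L^*y,\,J\mathbf x\rangle\qquad\text{for all }\mathbf x\in W^d .
$$

The states with $\mathbf b\hat{\mathbf x}=0$ are dense in $H$. By (12), $A_0^*\phi=J^\dagger(\mathcal A_E^*\phi-\mathcal L^*y)$, which is polynomial.

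**Regularity.** By stability, $A_0$ and $A_0^*$ are boundedly invertible. The vectors $\phi=(A_0^*)^{-1}q$ with $q$ polynomial are therefore dense in the graph norm, and it suffices to approximate one of them.

Such a $\phi$ satisfies $\mathcal A^*\phi=\mathcal T^*q$, and the right side is polynomial. Since $\mathcal A$ is bijective, Lemma 2 shows that the multiplier $R_0$ of $\mathcal A^*$ is invertible on $[a,b]$. The function component of $\phi$ thus satisfies

$$
\hat\phi(s)=R_0(s)^{-1}\Big(q_0(s)-\int_a^sR_1(s,\theta)\hat\phi(\theta)d\theta-\int_s^bR_2(s,\theta)\hat\phi(\theta)d\theta\Big),
$$

with $q_0,R_1,R_2$ polynomial. The right side is continuous, and it is $C^{j+1}$ whenever $\hat\phi$ is $C^j$. Hence $\hat\phi$ is smooth.

**Approximation.** Let $\ell=\beta\circ\mathcal A_E^*$. This map is continuous in the $C^N$ norm and has finite-dimensional range. Polynomials are dense in $C^N$, so their image under $\ell$ is the whole range. Hence $\ell$ has a linear right inverse $\ell^\sharp$ on its range, with polynomial values.

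Take polynomials $\phi_j'\to\phi$ in $C^N$, and set $\phi_j=\phi_j'+\ell^\sharp\ell(\phi-\phi_j')$. Then $\phi_j$ is polynomial, $\phi_j\to\phi$ in $C^N$, and $\ell(\phi_j-\phi)=0$. By (12), for $\mathbf x\in X_0$,

$$
\langle\phi_j,A\mathbf x\rangle=\langle q+J^\dagger\mathcal A_E^*(\phi_j-\phi),\ \mathbf x\rangle .
$$

So $\phi_j\in D(A_0^*)$ and $A_0^*\phi_j\to q=A_0^*\phi$. ∎

*Proof of Lemma 15.* Choose $c_1,\dots,c_l\in D(A_0^*)$ by Lemma 19. For $\phi\in D(A_0^*)$, define

$$
Y(\phi)=\phi\otimes A_0^*\phi+A_0^*\phi\otimes\phi .
$$

The map $Y$ is quadratic, and it is continuous from the graph norm to the operator norm.

The function $\phi_i(t)=e^{tA_0^*}c_i$ is continuous and exponentially decaying in the graph norm. It satisfies $\frac d{dt}(\phi_i\otimes\phi_i)=Y(\phi_i(t))$. Hence, in operator norm,

$$
-\sum_ic_i\otimes c_i=\sum_i\int_0^\infty Y(\phi_i(t))\,dt .
$$

Approximate the integrals by finite Riemann sums, and absorb the square roots of the weights into the vectors. Then use Lemma 20 to approximate these vectors by polynomials. We obtain polynomials $\psi_j\in D(A_0^*)$ for which $\mathcal Y=\sum_jY(\psi_j)$ is arbitrarily close to $-\sum_ic_i\otimes c_i$.

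Coercivity persists under small self-adjoint perturbations, so we can make $\mathcal R-\mathcal E^*\mathcal Y\mathcal E$ coercive. By Lemma 20, $\mathcal Y$ is a polynomial PI operator. Finally, $\mathcal P_1=\sum_j\psi_j\otimes\psi_j$ belongs to $\Sigma$, and for $\mathbf x\in X_0$,

$$
2\langle\mathcal P_1\mathbf x,A\mathbf x\rangle=2\sum_j\langle\psi_j,\mathbf x\rangle\langle A_0^*\psi_j,\mathbf x\rangle=\langle\mathbf x,\mathcal Y\mathbf x\rangle .
$$

∎

### D. The Parabolic and Hyperbolic Classes: Proof of Proposition 16

**Identity (5) for class (P).** By Hermite interpolation, choose a matrix polynomial $h$ with $\gamma_0(hx)=Fx$ for all $x$. Let $\mathcal K\mathbf x=(x,\hat{\mathbf x}-hx)$ and $\mathcal P_0=\mathcal K^*\mathcal K$. Since $\mathcal K$ is invertible, $\mathcal P_0$ is coercive. We have

$$
\langle\mathcal P_0\mathbf x,A\mathbf x\rangle=\langle\hat{\mathbf x}-hx,L\hat{\mathbf x}\rangle+\langle\mathcal P_0\mathbf x,\mathcal N_1J_\nu\mathbf x\rangle .
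$$

Apply (6) with $y=\hat{\mathbf x}-hx$. By the BCs, the boundary term equals $(\gamma_0\hat{\mathbf x}-Fx)^T\mathcal N_2J_\nu\mathbf x$.

Every term is now the quadratic form of a polynomial PI operator in $J_\nu\mathbf x$. Only $-\langle\partial_s^r\hat{\mathbf x},M_{rr}\partial_s^r\hat{\mathbf x}\rangle$ contributes a multiplier. After symmetrization, (5) holds with $\mathcal S=0$ and with multiplier $M_{rr}+M_{rr}^T$.

**Identity (5) for class (H).** Take $\mathcal P_0=\operatorname{diag}(I,Q)$. Let the columns of $O$ be an orthonormal basis of $\ker K$, and put $y=O^T\mathbf b\hat{\mathbf x}$. On $X_0$ we have $\mathbf b\hat{\mathbf x}=Oy+K^+\mathcal N_2\mathbf x$. Integration by parts gives

$$
-2\langle\mathcal P_0\mathbf x,A\mathbf x\rangle=\langle\mathbf x,\mathcal R'\mathbf x\rangle+2y^T\mathcal K\mathbf x+y^T\Theta y .
$$

Here $\Theta=O^T\operatorname{diag}((QM)(a),-(QM)(b))O\succ0$, and $\mathcal K:H\to\mathbb R^n$ is a polynomial PI operator. The operator $\mathcal R'$ is self-adjoint and polynomial, with multiplier $(QM)'-QN-N^TQ$.

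Completing the square gives (5) with $\nu=0$ and $\mathcal R=\mathcal R'-\mathcal K^*\Theta^{-1}\mathcal K$. The remaining term is

$$
\langle J\mathbf x,\mathcal SJ\mathbf x\rangle=|\Theta^{1/2}y+\Theta^{-1/2}\mathcal K\mathbf x|^2 .
$$

This defines $\mathcal S\in\Sigma$, because $y$ and $\mathcal K\mathbf x$ are polynomial PI operators applied to $J\mathbf x$.

**Well-posedness.** Apply Lemma 19 with $\mathcal E=E_\nu$ and $\mathfrak D=H$. Together with (5), it gives $\omega\ge0$ such that

$$
2\langle\mathcal P_0\mathbf x,A\mathbf x\rangle\le\sum_i\langle c_i,\mathbf x\rangle^2\le2\omega\langle\mathcal P_0\mathbf x,\mathbf x\rangle\qquad\text{on }X_0 .
$$

Fix $\lambda>\omega$. Then $\lambda-A_0$ is injective. In both classes there are $n_S$ scalar BCs, so $(\lambda-A,\Lambda)E$ is an injective PI operator from $Z^{p,n}$ to itself. Its multiplier is $\pm M_{rr}$ or $-M$, and is invertible on $[a,b]$. By Lemma 2 the operator has index zero, so it is surjective.

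Consequently $\Lambda$ is onto, and every $X_w$ is nonempty. Also $\lambda-A_0$ is onto. Thus $A_0-\omega$ is dissipative for the equivalent inner product $\langle\mathcal P_0\,\cdot,\cdot\rangle$ and satisfies the range condition. In a Hilbert space this implies that its domain is dense, and the Lumer–Phillips theorem shows that $A_0$ generates a $C_0$-semigroup.

The last assertion of the proposition now follows from Theorem 14. ∎
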